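\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\RR{\mathcal{R}}
\def\eps{\varepsilon}

\title{\bf The heat trace of a domain\\ with finite Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider bounded domains in $\R^3$ whose boundary is a $W^{2,2}$
conformally embedded, closed surface. We prove that the Dirichlet heat
trace has the classical small time expansion, up to and including the
constant term $\frac{1}{128\pi}\W-\frac{5}{192}\chi$. The boundary is not
assumed to be locally a Lipschitz graph. Conversely, in a class which
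contains these domains as well as all $C^{1,\alpha}$ domains with
$\alpha>\frac12$, an expansion with bounded remainder forces the
Willmore energy to be finite, whatever its coefficients are.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded open set with Dirichlet eigenvalues
$\lambda_1\leq\lambda_2\leq\ldots$. Its heat trace is the function
$$
Z(t)=\sum_{i=1}^\infty e^{-t\lambda_i},\qquad t>0.
$$
If $\Sigma=\partial\Omega$ is smooth, with area measure $\mu$ and mean
curvature $H=\kappa_1+\kappa_2$, then
\begin{equation}\label{classical}
Z(t)=\frac{1}{(4\pi t)^{3/2}}\Big(|\Omega|-\frac{\sqrt{\pi t}}{2}\,\mu(\Sigma)
+\frac t3\int_\Sigma H\,d\mu\Big)
+\frac{\W(\Sigma)}{128\pi}-\frac{5\chi(\Sigma)}{192}+o(1)
\end{equation}
as $t\searrow0$, see \cite{K-C-D,B-G}. Here
$\W(\Sigma)=\frac14\int_\Sigma H^2\,d\mu$ is the Willmore energy.
Every term in (\ref{classical}) makes sense as soon as the second
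fundamental form $A$ belongs to $L^2$. We ask whether the formula
remains true in that generality, and whether the condition $A\in L^2$
can be read off from the spectrum.

For nonsmooth boundaries the known results concern mainly the first two
terms. Van den Berg \cite{vdB} obtained them with an error
$O(t^{-1/2})$ under a uniform ball condition. Brown \cite{Br} proved the
two-term expansion for Lipschitz domains, and Frank and Larson \cite{F-L}
extended this to Riesz means. To our knowledge, the constant term in
(\ref{classical}) has only been derived by methods which use pointwise
bounds for $A$ and its derivatives. In the plane it is known that the
constant term detects corners \cite{L-R}, see also \cite{L-S}. The closest
model for a converse is the theorem of Smith and Zworski \cite{S-Z}, who
characterized the Sobolev regularity of a bounded potential by the
expansion of its heat trace. For surfaces the condition $A\in L^2$ is scale
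invariant, and it does not imply that the normal is continuous. What it
provides is a bi-Lipschitz parametrization, which may be chosen
conformal \cite{T,M-S,H}.

In the present paper we prove (\ref{classical}) for all boundaries which are
$W^{2,2}$ conformally embedded in the sense of \cite{K-L}. We also prove
the converse, under an a priori assumption which is satisfied by these
surfaces and by all surfaces of class $C^{1,\alpha}$, $\alpha>\frac12$.
The method is to write $Z(t)$ as the integral of a density on $\Sigma$,
and to expand this density to second order on the scale $\sqrt t$.
Section 2 introduces the class of domains and approximates them locally
by graphs. In Section 3 we expand the heat kernel above a graph.
Section 4 shows that the linear terms add up to the total mean
curvature, and that the quadratic term is coercive after adding a
multiple of the Gau{\ss} curvature. The expansion and its converse are
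then proved in Section 5, as Theorems \ref{direct} and \ref{converse}.

\section{Admissible domains}
We write $B_\rho$ for balls in $\R^3$ and $D_\rho$ for disks in $\R^2$.
Let $M$ be a closed orientable surface, possibly disconnected, with a
fixed smooth metric.

\begin{defi}\label{admissible}
A bounded open set $\Omega\subset\R^3$ is called admissible if
$\Sigma=\partial\Omega=\partial\overline\Omega$ is the image of an injective
Lipschitz map $f:M\to\R^3$, such that $|Df\cdot v|\geq c|v|$ almost everywhere
for some $c>0$, and such that for some $q\in(2,4)$ we have in local coordinates
$$
[Df]_U^q=\int_U\int_U\frac{|Df(z)-Df(z')|^q}{|z-z'|^4}\,dz\,dz'<\infty.
$$
\end{defi}

The seminorm is that of $W^{2/q,q}$, and it is scale invariant. Domains of
class $C^{1,\alpha}$ with $\alpha>\frac12$ are admissible. Following
\cite{K-L}, a map $f\in W^{2,2}$ on a Riemann surface is a
$W^{2,2}$ conformal immersion if locally
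$\langle\partial_if,\partial_jf\rangle=e^{2u}\delta_{ij}$ with $u\in L^\infty$.
We speak of an embedding if $f$ is injective. As $W^{1,2}\subset W^{2/q,q}$,
a domain bounded by such an embedding is admissible.

Let $L$ be the mean value of $Df$ on a disk $D_\rho$. By Jensen's and Morrey's inequalities
$$
\rho^{-2/q}\|Df-L\|_{L^q(D_\rho)}+\rho^{-1}\,{\rm osc}_{D_\rho}\big(f(z)-Lz\big)
\leq C\,[Df]_{D_\rho}.
$$
For small $\rho$ it follows that $|Lv|\geq\frac c2|v|$, and hence that $f$ is
bi-Lipschitz. In particular $\mu(B_\rho(x))$ is comparable to $\rho^2$ for
$x\in\Sigma$ and $\rho\leq1$. By the Jordan-Brouwer theorem we may orient
$M$ such that the unit normal $\nu$ of $f$ satisfies
$D{\bf 1}_\Omega=\nu\mu$. We say that $\Sigma$ has finite Willmore energy if
$\nu\circ f\in W^{1,2}(M)$. The first part of the next result is taken from
\cite{R} and rests on \cite{M-S,H}. For the second part see Section 2 of \cite{K-L}.

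\begin{thm}\label{reparam}
Let $f:M\to\R^3$ be Lipschitz with $|Df\cdot v|\geq c|v|$ almost everywhere, and
with unit normal in $W^{1,2}$. Then $f$ becomes a $W^{2,2}$ conformal immersion
after a bi-Lipschitz change of parameter. For such immersions one has
$\int K\,d\mu=2\pi\chi(M)$ and $\W\geq4\pi$.
\end{thm}

In this case we regard $A=-d\nu$ as a symmetric $3\times3$ matrix with
$A\nu=0$. Then $H={\rm tr}\,A$ and $\int|A|^2d\mu=4\W-4\pi\chi$.

\subsection{Rescaling and tilt}
For $t=r^2$ we have $Z_\Omega(t)=Z_{\Omega/r}(1)$. Unless stated otherwise,
the symbols $\Omega,\Sigma,\mu,\nu$ refer from now on to the rescaled domain
$\Omega/r$. Constants are independent of $r$, and $o(1)$ refers to $r\searrow0$.
With $\varrho(x)=(1+|x|)^{-8}$ we put, for symmetric matrices $S$,
$$
E_S(y)=\int\varrho(x-y)\,|\nu(x)-\nu(y)+S(x-y)|^2\,d\mu(x),\qquad E=E_0,
$$
$$
e(r)=\iint_{|x-y|\leq1}|\nu(x)-\nu(y)|^2\,d\mu(x)\,d\mu(y).
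$$
In the original scale $e(r)=r^{-4}\iint_{|x-y|\leq r}|\nu(x)-\nu(y)|^2$. Thus
$e(r)$ is bounded if and only if $\nu\circ f\in W^{1,2}$, see \cite{B-B-M}.
Subdividing segments in local coordinates gives $e(\lambda r)\leq Ce(r)$ as long as
$\lambda\geq1$ and $\lambda r$ is small. Summation over dyadic $\lambda$ yields
the first of the bounds
\begin{equation}\label{apriori}
\int E\,d\mu\leq C\big(1+e(r)\big),\qquad
e(r)\leq Cr^{-a}\quad\mbox{where }a=2-\frac4q\in(0,1).
\end{equation}
The second follows from $\nu\circ f\in W^{2/q,q}$ by H\"older's inequality.
If the Willmore energy is finite, then moreover
\begin{equation}\label{taylor}
\int E_{A(y)}(y)\,d\mu(y)\to0.
\end{equation}
To see this, consider in the original scale the expression
$$
r^{-4}\iint\varrho\Big(\frac{x-y}r\Big)\,|u(x)-u(y)-du(y)(x-y)|^2\,d\mu(x)\,d\mu(y),
$$
where $du$ is the tangential derivative. It is bounded by
$C\|u\circ f\|^2_{W^{1,2}}$, and for Lipschitz $u$ it tends to zero by
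Rademacher's theorem and dominated convergence. Now (\ref{taylor})
follows by density.

\subsection{Approximation by graphs}
Let $\gamma>0$ be a small number, which will be fixed below depending only on $q$.
For $w:\R^2\to\R$, quantities belonging to the domain $\{x_3>w(x')\}$ are marked by a hat.

\begin{defi}\label{graphical}
Let $\eps\in(0,1)$, $\tau\geq\eps^4$ and $R=\eps^{-\gamma}$. We call $\Omega$
$(\eps,\tau)$-graphical at $y\in\Sigma$, if there are Euclidean coordinates
$x=(x',x_3)$ with origin $y$ and a function $w\in C_c^\infty(D_{2R})$, $w(0)=0$, such that:
\begin{itemize}
\item[{\rm(a)}] $\|Dw\|_{L^\infty}\leq R^2\eps$ and
$\|w\|_{L^\infty}+\|Dw\|_{L^2}\leq R^6\tau$.
\item[{\rm(b)}] $\{x_3>w+\eps^8\}\subset\Omega\subset\{x_3>w-\eps^8\}$ within $B_R$.
\item[{\rm(c)}] $|\int\varphi(x,\nu)\,d\mu-\int\varphi(x,\hat\nu)\,d\hat\mu|
\leq\eps^8\|\varphi\|_{C^{0,1}}$ for all $\varphi$ supported in $B_R\times S^2$.
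\end{itemize}
\end{defi}

The following lemma uses the observation from \cite{S-U} that a mollification
stays close to the values of a map with small mean oscillation.

\begin{lem}\label{approx}
For small $r$ there is a function $\eps:\Sigma\to(0,1)$ with $\sup\eps=o(1)$ and
$\int\eps^q\,d\mu=o(1)$, such that at almost every $y$ the domain is
$(\eps,\tau)$-graphical, where $\eps=\eps(y)$ and $\tau=E(y)^{1/2}+\eps^4$. The
$x_3$-axis has the direction of $\int(1-|x-y|)_+\,\nu(x)\,d\mu(x)$.
\end{lem}

\begin{proof}
For $\xi\in M$ let $\omega(\xi,\rho)=[D(f\circ\exp_\xi)]_{D_\rho}$. As $\rho\searrow0$
we have $\sup_\xi\omega\to0$ and, by Fubini's theorem,
$\rho^{-2}\int_M\omega^q\to0$. For $y=f(\xi)/r$ define
$$
\eps(y)=r+\max\big\{2^{-i}\omega(\xi,2^ir):1\leq2^i\leq r^{-1/2}\big\}.
$$
Then $\sup\eps=o(1)$, and
$\int\eps^qd\mu\leq Cr^{q-2}+o(1)\sum_i2^{(2-q)i}=o(1)$.

Put $F(z)=f(\exp_\xi rz)/r-y$. Since $f$ is bi-Lipschitz, there is a constant $C_1$
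with $\Sigma\cap B_{8R}\subset F(D_{C_1R})$, where $y$ is taken as the origin.
By definition $[DF]_{D_{4C_1R}}\leq CR\eps$. Let $L$ be the mean of $DF$ on $D_{4C_1R}$,
and let $\tilde F$ be the mollification of $F$ on the scale $\ell=\eps^{20}$,
translated such that $\tilde F(0)=0$. Comparing mean values on dyadic disks
we obtain on $D_{2C_1R}$
$$
|D\tilde F-L|\leq\delta:=CR\eps\log\frac1\eps,\qquad|\tilde F-F|\leq C\ell,\qquad
\|D\tilde F-DF\|_{L^q}\leq C\ell^{2/q}\leq C\eps^{10}.
$$
The area formula gives (c) for the image of $\tilde F$, even in $B_{6R}$. Let $\bar\nu$
be the mean of $\nu$ with respect to $(1-|x|)_+\,\mu$. By (c) it differs from the unit normal
of $L$ by at most $C\delta$. Taking the $x_3$-axis along $\bar\nu$, the image of
$\tilde F$ is therefore a graph over $D_{4R}$, given by a function $w$ with
$|Dw|\leq C\delta$. The two regions in $B_R$ above and below the layer
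$|x_3-w|\leq\eps^8/2$ do not meet $\Sigma$. Testing $\partial_3{\bf 1}_\Omega=\nu_3\mu$
with a cutoff function in $B_1$ shows that the upper one lies in $\Omega$
and the lower one does not. This is (b).

Next $\int_{B_{6R}}|\nu-\bar\nu|^2d\mu\leq CR^8E(y)$, and $\bar\nu$ has no horizontal
part. Hence (c) implies $\|Dw\|_{L^2(D_{3R})}\leq CR^4\tau$. We bound
$|w(z)-w(0)|$ by the integral of $|Dw(\zeta)|\,(|\zeta|^{-1}+|\zeta-z|^{-1})$, and treat
the disks of radius $\eps^4$ about $0$ and $z$ separately. This gives
$$
\|w\|_{L^\infty(D_{3R})}\leq C\eps^4+CR^4\tau\Big(\log\frac1\eps\Big)^{1/2}.
$$
Cutting off $w$ between $D_R$ and $D_{2R}$ we arrive at (a).
\end{proof}

In the situation of Definition \ref{graphical} we write
$$
U\doteq V\quad\mbox{if}\quad|U-V|\leq CR^N\eps^2\tau .
$$
Here $N$ is an absolute constant, while $C$ may depend on $\gamma$. Errors of
size $R^N\eps^6$ are covered by this notation, as are errors which decay faster than
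any power of $R$. By (a), so are integrals of cubic expressions in $w$ and $Dw$.
We now fix $\gamma$ so small that $(2N+1)\gamma<4-q$, where $N\geq10$ is the
largest exponent which will occur. With $\eps,\tau$ from Lemma \ref{approx},
Young's inequality gives $R^N\eps^2\tau\leq\eps^\gamma E+2\eps^q$. Thus by (\ref{apriori})
\begin{equation}\label{negligible}
U(y)\doteq V(y)\mbox{ for a.e. }y\quad\Longrightarrow\quad
\int|U-V|\,d\mu\leq o(1)\big(1+e(r)\big).
\end{equation}

\section{The heat kernel above a graph}
Let $\Gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, and let $\Gamma^\Omega_t(x,y)$ be the
Dirichlet heat kernel. We define
$$
p(x)=1-(4\pi)^{3/2}\,\Gamma_1^\Omega(x,x)\quad\mbox{for }x\in\Omega,
$$
and $p=0$ elsewhere, so that
\begin{equation}\label{trace}
(4\pi)^{3/2}Z_\Omega(1)=|\Omega|-\int p\,dx.
\end{equation}
The number $p(x)$ is the probability that a Brownian loop based at $x$ leaves
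$\Omega$. For a half-space it equals $e^{-h^2}$ at distance $h$ from the
boundary. Consequently the loop leaves $B_\rho(x)$ with probability at most
$6e^{-\rho^2/3}$, and a modification of $\Omega$ outside $B_\rho(x)$
changes $p(x)$ by at most this amount.

For $z\in\R^2$ and $h>0$ let $P_t(z,h)=\frac ht\Gamma_t(z,h)$ be the caloric Poisson
kernel of the half-space, and put $N_t(z)=\frac1t\Gamma_t(z,0)$. We introduce
\begin{eqnarray*}
I_h(z)&=&(4\pi)^{3/2}\int_0^1P_s(z,h)P_{1-s}(z,h)\,ds,\\
J_h(z,z')&=&(4\pi)^{3/2}\iint_{s,s'>0,\;s+s'<1}P_s(z,h)N_{1-s-s'}(z-z')P_{s'}(z',h)\,ds\,ds'.
\end{eqnarray*}
Abbreviating $m=s(1-s)$ we have
$I_h(z)=(4\pi)^{-3/2}h^2\int_0^1m^{-5/2}e^{-(|z|^2+h^2)/4m}ds$. Hence $I_h$ and
$\partial_hI_h$ are integrable in $(z,h)$ with the weight $e^{(|z|^2+h^2)/8}$,
and $\bar I=\int_0^\infty I_h\,dh$ satisfies
\begin{equation}\label{Imoments}
\int\bar I\,dz=1,\qquad\int|z|^2\bar I\,dz=\frac23.
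\end{equation}
The identity $\int_0^\infty\!\int P_s(z,h)P_{s'}(z+\zeta,h)\,dz\,dh=N_{s+s'}(\zeta)$ yields
$$
j(\zeta):=\int_0^\infty\!\!\int J_h(z,z+\zeta)\,dz\,dh
=\frac12(4\pi)^{-3/2}\int_0^1m^{-5/2}e^{-|\zeta|^2/4m}\,ds,
$$
and thus
\begin{equation}\label{jmoments}
\int\zeta_1^2\,j\,d\zeta=\frac{\sqrt\pi}2=:c_0,\qquad
\int\zeta_1^4\,j\,d\zeta=\frac{3\sqrt\pi}8.
\end{equation}
Using $e^{(|z|^2+h^2)/8}P_s\leq CP_{2s}$ for $s\leq1$, the same identity gives
\begin{equation}\label{Jbound}
\int_0^\infty\!\!\int e^{(|z|^2+h^2)/8}J_h(z,z+\zeta)\,dz\,dh\leq C|\zeta|^{-3}e^{-|\zeta|^2/8}.
\end{equation}

The next lemma combines Hadamard's variation of the domain with the analytic
dependence of heat kernels on the coefficients, compare \cite{Au}.

\begin{lem}\label{kernel}
There is a $\delta_0>0$ with the following property. Let $w$ be smooth and bounded
together with all derivatives, let $w(0)=0$, and assume $\sigma\|Dw\|_{L^\infty}\leq\delta_0$
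where $\sigma\geq1$. Then for all $h>0$ and all integers $l\geq4$
$$
\hat p(0,h)=e^{-h^2}+\int I_hw-\frac12\int\partial_hI_h\,w^2
+\frac12\iint J_h(z,z')\big(w(z)-w(z')\big)^2+\mathcal E,
$$
where $|\mathcal E|\leq C_l\big(\sigma^{-2}\|w\|_{L^\infty}+(\sigma\|Dw\|_{L^\infty})^l\big)$.
\end{lem}

\begin{proof}
Let $\varphi(s)$ be the value of $\hat p(0,h)$ for the function $sw$. The shear
$(x',x_3)\mapsto(x',x_3-sw(x'))$ preserves volume. Together with an odd reflection
it transforms the Laplacian into the operator $L_s$ on $\R^3$ belonging to the bilinear form
$$
\int\big(D'u-sb\,\partial_3u\big)\cdot\big(D'v-sb\,\partial_3v\big)+\partial_3u\,\partial_3v,
\qquad b={\rm sign}(x_3)\,Dw(x').
$$
Let $s$ be complex with $|s|\,\|Dw\|_{L^\infty}\leq2\delta_0$. For small $\delta_0$ the operators
$L_s$ are uniformly sectorial, so that $(1+L_s)^2e^{-L_s}$ is a bounded holomorphic
family on $L^2$. By a Neumann series $(1+L_s)^{-1}$ is bounded and holomorphic
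from $W^{-1,4}$ to $W^{1,4}$, hence from $L^2$ to the bounded continuous functions.
Denote its kernel by $g_s(x,\cdot)\in L^2$. Then $e^{-L_s}$ has the kernel
$\int g_s(x,\cdot)\,(1+L_s)^2e^{-L_s}g_s(y,\cdot)$. It follows that $\varphi$ extends
holomorphically to the above disk, with a bound independent of $w$ and $h$.

Write $\varphi(s)=\sum a_is^i$. For real $s$, comparison with half-spaces gives
$|\varphi(s)-\varphi(0)|\leq|s|\,\|w\|_{L^\infty}$. By the Cauchy estimates, the polynomial
$\sum_{1\leq i<l}a_is^i$ is thus bounded on $[-\sigma,\sigma]$ by
$\sigma\|w\|_{L^\infty}+C_l(\sigma\|Dw\|_{L^\infty})^l$. The same bound then holds for
each $|a_i|\sigma^i$ with $1\leq i<l$, up to a factor $C_l$. This proves the asserted estimate for
$\varphi(1)-a_0-a_1-a_2$.

To compute the coefficients, let $u^s$ be the heat kernel of $\{x_3>sw\}$ with pole $(0,h)$.
For small real $s$ the difference $u^s-\Gamma_t(\cdot-(0,h))$ depends smoothly on
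$(s,t,x)$ up to the boundary, by the Schauder estimates. We expand
$u^s=u_0+su_1+s^2u_2+\ldots$. On $\{x_3=0\}$ we have $\partial_3u_0=P$ and
$\partial_3^2u_0=0$, where $P=P_t(z,h)$. Therefore $u_1,u_2$ are the bounded caloric
functions with zero initial values and with boundary values
$$
u_1=-wP,\qquad u_2=-w\,\partial_3u_1=-w\,\mathcal N(wP).
$$
Here $\mathcal N$ is minus the normal derivative of the caloric extension, that is
$$
\mathcal Ng(t,z)=\int_0^\infty\!\!\int N_{t'}(z-z')\big(g(t,z)-g(t-t',z')\big)\,dz'\,dt',
$$
with $g=0$ for negative times. The extension of $P$ is $P_t(z,h+x_3)$, which implies
$\mathcal NP=-\partial_hP$ and
$$
\mathcal N(wP)=-w\,\partial_hP+\int_0^t\!\!\int N_{t'}(z-z')\big(w(z)-w(z')\big)P_{t-t'}(z',h)\,dz'\,dt'.
$$
We evaluate $u_1,u_2$ at time $1$ and at the point $(0,h)$ by integrating their boundary values
against $P_{1-t}(z,h)$. Since $J_h$ is symmetric, we obtain the stated expressions for $a_1$ and $a_2$.
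\end{proof}

\section{Local densities}
Radial functions on $\R^2$ are also regarded as radial functions on $\R^3$. Let
$$
\phi(x)=\frac\kappa\pi e^{-\kappa|x|^2}\quad\mbox{where }\kappa=\frac1{100},
$$
so that $\int_{\R^2}\phi=1$. We put $\theta=\phi\ast\mu$ and $n=\phi\ast(\nu\mu)$, and we define
\begin{eqnarray*}
\Phi(y)&=&\int\frac{\phi(x-y)}{\theta(x)}\,p(x)\,dx,\\
\A g(y)&=&\int\frac{\phi(x-y)}{\theta(x)}\,g(x)\,d\mu(x),\\
\Lambda_\psi(y)&=&\Big\langle n(y),\int\psi(x-y)\,(x-y)\,d\mu(x)\Big\rangle,
\end{eqnarray*}
where $g$ is a function on $\Sigma$ and $\psi$ is a radial Schwartz function. By Fubini's theorem
\begin{equation}\label{fubini}
\int\Phi\,d\mu=\int p\,dx,\qquad\int\A g\,d\mu=\int g\,d\mu.
\end{equation}
Lemma \ref{approx} implies $|n|\geq\frac12$ on $\Sigma$ for small $r$. Let $G$ be the signed
Jacobian of $n/|n|:\Sigma\to S^2$. Then $\int G\,d\mu$ is $4\pi$ times a mapping degree, and
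hence independent of $r$. With $d$ the distance to $\Sigma$, we have
\begin{equation}\label{tails}
p\leq6e^{-d^2/3},\qquad\theta\geq c\,e^{-2\kappa d^2}.
\end{equation}
In particular $\Phi$, $\Lambda_\psi$ and $G$ are bounded on $\Sigma$, uniformly in $r$.

\subsection{Expansion to second order}
Let $X$ be the Sobolev space $W^{1,2}(\R^2,e^{-|z|}dz)$ modulo affine functions, with the Hilbert norm
$$
\|v\|_X^2=\min_{b\in\R^2}\int e^{-|z|}|Dv-b|^2\,dz.
$$
We call $v$ normalized if the weighted means of $v$ and $Dv$ vanish. By the weighted
Poincar\'e inequality and Rellich's theorem, the normalized functions embed compactly
into the space with norm
$$
|v|_\ast^2=\int e^{-2|z|}v^2\,dz+\iint e^{-2|z|-2|z'|}\,\frac{|v(z)-v(z')|^2}{|z-z'|^3}\,dz\,dz'.
$$
We write $T_zv=v(z+\cdot)-v(z)$.

\begin{pro}\label{expansion}
There are a radial Schwartz function $k$ with Gaussian decay and $\int k|z|^2=-\frac43$,
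and bounded, $O(2)$ invariant quadratic forms $Q_1,Q_2$ on $X$, such that the following holds.
If $\Omega$ is $(\eps,\tau)$-graphical at $y$ and $\eps$ is small, then for $x\in\Sigma\cap B_{R/8}$
and $v=T_{x'}w$
\begin{eqnarray}
\Lambda_\psi(x)&\doteq&\int\psi v\,dz,\label{linear}\\
\A G(x)&\doteq&Q_1(v)=\int\phi\,\det D^2(\phi\ast v)\,dz,\label{gauss}\\
\A(c_0+\Lambda_k-\Phi)(x)&\doteq&Q_2(v)=\frac{c_0}2\int(\phi\ast\phi\ast\phi)|Dv|^2\,dz+Q_3(v).\label{quadratic}
\end{eqnarray}
Moreover $|Q_1(v)|+|Q_3(v)|\leq C|v|_\ast^2$.
\end{pro}

\begin{proof}
We first pass to the graph. By Definition \ref{graphical}(c), the functions $\theta,n,Dn$ and
$\Lambda_\psi$ differ from their hatted versions by $O(\eps^8)$ on $B_{R/2}$. The function
$u={\bf 1}_\Omega-p$ increases with the domain, so (b) implies on $B_{R/2}$
$$
\hat u(x-\eps^8e_3)-6e^{-R^2/12}\leq u(x)\leq\hat u(x+\eps^8e_3)+6e^{-R^2/12}.
$$
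Since $\hat u$ is monotone in $x_3$ with values in $[0,1]$, we get
$\|p-\hat p\|_{L^1(B_{R/2})}\leq CR^2\eps^8$. By (\ref{tails}) we have on $B_{R/2}$
$$
\Big|\frac p\theta-\frac{\hat p}{\hat\theta}\Big|\leq C|p-\hat p|^{7/8}+C|\theta-\hat\theta|,
$$
and thus $\Phi\doteq\hat\Phi$ on $B_{R/4}$. The functions $\Phi$ and $\Lambda_\psi$ have bounded
gradients, and $G$ is the product of $\nu$ with a smooth function of $n$ and $Dn$. By (b) and (c) it
therefore suffices to prove the formulas for the graph of $v$, at the origin.

Up to quadratic terms we have $n(0)=(-\int\phi Dv,1)$. The horizontal part of
$\int\psi(x)x\,d\hat\mu$ is quadratic in $v$, and the vertical part is $\int\psi v$ up to cubic terms.
This proves (\ref{linear}). In the same way $G\doteq\det D^2(\phi\ast v)$ on the graph.
There the kernel of $\A$ is $\phi(z)\,dz$ up to quadratic terms, and (\ref{gauss}) follows.

For $x=(z,x_3)$ with $x_3=v(z)+h$ we have
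$$
\frac{\phi(x)}{\hat\theta(x)}=\phi(z)\Big(\int\phi(z-\zeta)\,
e^{2\kappa x_3v(\zeta)-\kappa v(\zeta)^2}\sqrt{1+|Dv(\zeta)|^2}\,d\zeta\Big)^{-1}.
$$
Only the range $0<h<R$ matters, by (\ref{tails}), and there
$$
\frac{\phi(x)}{\hat\theta(x)}\doteq\phi(z)\Big(1-2\kappa h\,\phi\ast v-\frac12\,\phi\ast|Dv|^2+\Pi\Big).
$$
Here $\Pi$ is a combination of $v\,(\phi\ast v)$, $(\phi\ast v)^2$ and $\phi\ast v^2$, whose coefficients are
polynomials in $h$. We expand $\hat p(x)$ by applying Lemma \ref{kernel} to $T_zv$, with
$\sigma=R^{-3}\eps^{-1}$ and $l\geq8/\gamma$. Then $\mathcal E\doteq0$. Multiplying the two
expansions and integrating yields
$$
\hat\Phi(0)\doteq c_0+\int kv-\frac{c_0}2\int(\phi\ast\phi)|Dv|^2+Q_4(v),\qquad
k=\phi\ast\bar I-\phi-\kappa\,\phi\ast\phi.
$$
By (\ref{Imoments}) we have $\int k|z|^2=\frac23-2$. The quadratic form $Q_4$ collects the remaining terms. Our bounds for
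$I_h$ and (\ref{Jbound}) show that it is dominated by an expression like $|v|_\ast^2$, with Gaussian in place of
exponential weights. Applying $\A$ we obtain (\ref{quadratic}), with $Q_3(v)=-\int\phi(z)Q_4(T_zv)\,dz$.

It remains to see that $Q_1,Q_2$ do not change when an affine function is added to $v$. This is clear for $Q_1$, and
for constants it holds by construction. Now the argument so far applies to any domain, bounded or not,
which satisfies our area bounds and has $|n|\geq\frac12$ on its boundary. Take the domain above the graph of
$s(v-v(0))$, where $v\in C_c^\infty$, and let $\ell$ be linear. After a rotation by an angle $O(s)$ its boundary is
the graph of $s(v-v(0)+\ell)$, up to an error $O(s^2R)$ in $C^1(D_{2R})$. Both descriptions
are $(s,s)$-graphical after cutting off. The left side of (\ref{quadratic}) is invariant under rotations,
so $s\searrow0$ gives $Q_2(v+\ell)=Q_2(v)$. The general case follows by density.
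\end{proof}

For a symmetric $3\times3$ matrix $S$ let $v_S(z)=\frac12\langle S(z,0),(z,0)\rangle$. The graphs from
Lemma \ref{approx} satisfy
\begin{eqnarray}
\|w-v_S\|_X^2&\leq&CE_S(y)+o(1)|S|^2+C\eps^4,\label{upper}\\
\iint_{B_2(y)\times B_2(y)}|\nu(x)-\nu(\tilde x)|^2\,d\mu\,d\mu&\leq&C\|w\|_X^2+C\eps^8.\label{lower}
\end{eqnarray}
For (\ref{upper}) apply (c) to $\varrho(x)|\nu-\nu(y)+Sx|^2$, cut off outside $B_{R/2}$. On the graph the horizontal
part of $\hat\nu+Sx$ is $Dv_S-Dw+O(|Dw|^3+|S||w|)$. For (\ref{lower}) apply (c) to $|\nu-\nu_0|^2$,
cut off outside $B_2$, where $\nu_0$ is the normal of the plane whose slope is the minimizer $b$ in $\|w\|_X$.

\subsection{The total mean curvature}
We introduce the quantity
$$
e^\ast(r)=\sup_{i\geq0}2^{-ai}\big(1+e(2^{-i}r)\big).
$$
By (\ref{apriori}) we have $e^\ast(r)\leq Cr^{-a}$.

\begin{lem}\label{mean}
For any admissible domain there is a number $\HH$, independent of $r$, such that
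$$
\Big|\int\Lambda_k\,d\mu+\frac{\HH}{3r}\Big|\leq o(1)\,e^\ast(r).
$$
\end{lem}

\begin{proof}
Let $\psi$ be a radial Schwartz function with $\int\psi|z|^2=0$, and denote the Fourier transform by $\mathcal F$.
The formula
$$
\mathcal F\eta=\frac{\mathcal F\psi-\mathcal F\psi(0)\,\mathcal F\phi}{\mathcal F\phi-1}
$$
defines a radial Schwartz function $\eta$, and the moment condition gives $\mathcal F\eta(0)=-\mathcal F\psi(0)$. Hence
$$
\big(\mathcal F\eta-\mathcal F\eta(0)\big)(\mathcal F\phi-1)=\mathcal F\psi-\mathcal F\psi(0).
$$
The operator which maps $w$ to the function $z\mapsto\int\psi\,T_zw$ has the multiplier $\mathcal F\psi-\mathcal F\psi(0)$.
Thus (\ref{linear}) and (c) imply
$$
\Lambda_\psi(y)\doteq\int\eta(x-y)\big(\Lambda_\phi(x)-\Lambda_\phi(y)\big)\,d\mu(x).
$$
The right side has integral zero by antisymmetry, and (\ref{negligible}) yields
\begin{equation}\label{null}
\Big|\int\Lambda_\psi\,d\mu\Big|\leq o(1)\big(1+e(r)\big).
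\end{equation}
This is uniform for $\psi$ in a bounded subset of the Schwartz space.

Now let $\HH(r)=-3r\int\Lambda_k\,d\mu$ and $\lambda\in[\frac12,1]$. Written as an integral over the boundary on the scale $r$,
the number $\HH(\lambda r)$ is given by the same expression, with $k$ replaced by $k_\lambda=\lambda^{-4}k(\cdot/\lambda)$,
and with $\phi$ replaced by $\lambda^{-2}\phi(\cdot/\lambda)$ in the definition of $n$. The second change does not
affect (\ref{linear}). Applying (\ref{null}) to $\psi=k_\lambda-k$ we get
$$
|\HH(\lambda r)-\HH(r)|\leq o(1)\,r\big(1+e(r)\big).
$$
As $a<1$, we may sum over dyadic scales. It follows that $\HH=\lim_{r\searrow0}\HH(r)$ exists, and that
$|\HH-\HH(r)|\leq o(1)\,r\,e^\ast(r)$.
\end{proof}

\subsection{Coercivity}
Quadratic forms are extended as Hermitian forms to the complexification of $X$.

\begin{lem}\label{symbol}
There is a universal constant $\beta$ such that $Q=Q_2+\beta Q_1$ satisfies
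$$
Q(e^{i\xi\cdot z})>0\quad\mbox{for }\xi\neq0,\qquad
Q(v)=\frac{\sqrt\pi}{64}|D^2v|^2\quad\mbox{for quadratic polynomials }v.
$$
\end{lem}

\begin{proof}
Consider the domain above the graph of $w=s\cos(\xi\cdot z)$, which is $(s,s)$-graphical at each point for small $s$.
The identities (\ref{fubini}) hold for integrals over a period cell. Let $\langle\cdot\rangle$ denote the mean with respect to $z$.
By (\ref{linear}) the contribution of $\Lambda_k$ is $o(s^2)$. By Lemma \ref{kernel}, and since
$\int_0^\infty\partial_hI_h(z)\,dh=0$ for $z\neq0$, we have
$$
\Big\langle\int_0^\infty\hat p\big(z,w(z)+h\big)\,dh\Big\rangle
=c_0+\frac12\int j(\zeta)\,\big\langle(w(z+\zeta)-w(z))^2\big\rangle\,d\zeta+o(s^2).
$$
Thus (\ref{quadratic}) gives
$$
\big\langle Q_2(T_zw)\big\rangle=\frac{c_0}2\big\langle|Dw|^2\big\rangle
-\frac12\int j(\zeta)\,\big\langle(w(z+\zeta)-w(z))^2\big\rangle\,d\zeta.
$$
The left side equals $\frac{s^2}2Q_2(e^{i\xi\cdot z})$, and from (\ref{jmoments}) we conclude
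$$
Q_2(e^{i\xi\cdot z})=\frac12\int j(\zeta)\Big((\xi\cdot\zeta)^2-|e^{i\xi\cdot\zeta}-1|^2\Big)\,d\zeta>0.
$$
Dividing by $|\xi|^4$ and letting $\xi\to0$ we find $Q_2(\frac12z_1^2)=\frac1{24}\int\zeta_1^4j=\frac{\sqrt\pi}{64}$.
By $O(2)$ invariance, the restriction of $Q_2$ to quadratic polynomials is therefore
$\frac{\sqrt\pi}{64}|D^2v|^2-\beta\det D^2v$ for some $\beta$. On these polynomials $Q_1(v)=\det D^2v$,
while $Q_1(e^{i\xi\cdot z})=0$.
\end{proof}

We deduce an inequality of G{\aa}rding type.

\begin{pro}\label{garding}
There are constants $\rho,c>0$ such that for all $w\in C_c^\infty(\R^2)$
$$
\int e^{-|z|/\rho}\,Q(T_zw)\,dz\geq c\,\|w\|_X^2.
$$
\end{pro}

\begin{proof}
We claim that there are $c,C>0$ such that for all $v\in X$ and $\xi\in\R^2$
\begin{equation}\label{pointwise}
Q(v)+C\int_{D_1}\|T_\zeta v-e^{i\xi\cdot\zeta}v\|_X^2\,d\zeta\geq c\,\|v\|_X^2.
\end{equation}
Otherwise we find $\xi_l$ and normalized $v_l$ with $\|v_l\|_X=1$ and $\limsup Q(v_l)\leq0$, for which the
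integral tends to zero. We can assume that $v_l\to v$ weakly. If $\xi_l\to\xi$, then
$T_\zeta v=e^{i\xi\cdot\zeta}v$ in $X$, so that $D^2v$ is a constant matrix times $e^{i\xi\cdot z}$. Modulo affine functions,
$v$ is then a multiple of $e^{i\xi\cdot z}$ if $\xi\neq0$, and a quadratic polynomial if $\xi=0$. If $|\xi_l|\to\infty$, we integrate
$T_\zeta v_l-e^{i\xi_l\cdot\zeta}v_l$ against a test function in $\zeta$ and obtain $v=0$. In all cases Lemma \ref{symbol} shows that
$Q(v)>0$ unless $v=0$. On the other hand $|v_l-v|_\ast\to0$, and therefore
$$
Q(v_l)=Q(v)+\frac{c_0}2\int(\phi\ast\phi\ast\phi)|Dv_l-Dv|^2+o(1).
$$
Hence $v=0$ and $Dv_l\to0$ in $L^2_{loc}$. But then
$$
\frac1\pi\int_{D_1}\|T_\zeta v_l\|_X^2\,d\zeta
=\frac1\pi\int_{D_1}\!\int e^{-|z-\zeta|}|Dv_l|^2\,dz\,d\zeta+o(1)
\to\frac1\pi\int_{D_1}e^{\zeta_1}\,d\zeta>1.
$$
As the integral in (\ref{pointwise}) tends to zero, this limit has to be $1$. The claim is proved.

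Now consider $V(z)=e^{-|z|/2\rho}\,T_zw$ as an element of $L^2(\R^2,X)$. For $|\zeta|\leq1\leq\rho$ we have
$\|T_\zeta V(z)-V(z+\zeta)\|_X\leq C\rho^{-1}\|V(z)\|_X$. We apply (\ref{pointwise}) to $\mathcal FV(\xi)$ and
integrate in $\xi$. Plancherel's theorem gives
$$
\int Q(V(z))\,dz\geq\Big(c-\frac C{\rho^2}\Big)\int\|V(z)\|_X^2\,dz.
$$
The result follows for large $\rho$, since $\|T_zw\|_X\geq e^{-1/2}\|w\|_X$ for $|z|\leq1$.
\end{proof}

\section{The heat trace}
Let $\Omega$ be admissible, and let $\HH$ be the number from Lemma \ref{mean}. For the original domain we define
$$
\RR(t)=Z(t)-\frac1{(4\pi t)^{3/2}}\Big(|\Omega|-\frac{\sqrt{\pi t}}2\mu(\Sigma)+\frac t3\HH\Big).
$$
On the rescaled boundary we consider the density $g=\A(c_0+\Lambda_k-\Phi+\beta G)$. Combining
(\ref{trace}), (\ref{fubini}) and Lemma \ref{mean} we obtain
\begin{equation}\label{master}
(4\pi)^{3/2}\,\RR(r^2)=\int g\,d\mu-\beta\int G\,d\mu+o(1)\,e^\ast(r).
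\end{equation}
By Proposition \ref{expansion}, the graphs from Lemma \ref{approx} satisfy
\begin{equation}\label{density}
g(x)\doteq Q(T_{x'}w)\quad\mbox{for }x\in\Sigma\cap B_{R/8}(y).
\end{equation}

\subsection{The case of finite Willmore energy}

\begin{thm}\label{direct}
Let $\Omega\subset\R^3$ be a bounded open set such that $\Sigma=\partial\Omega=\partial\overline\Omega$ is the
image of a $W^{2,2}$ conformal embedding of a closed, possibly disconnected Riemann surface. Then as $t\searrow0$
$$
Z(t)=\frac{1}{(4\pi t)^{3/2}}\Big(|\Omega|-\frac{\sqrt{\pi t}}{2}\,\mu(\Sigma)
+\frac t3\int_\Sigma H\,d\mu\Big)
+\frac{\W(\Sigma)}{128\pi}-\frac{5\chi(\Sigma)}{192}+o(1).
$$
\end{thm}

\begin{proof}
The domain is admissible, and $e(r)$, $e^\ast(r)$ are bounded. By (\ref{negligible}), terms which are $\doteq0$ thus
have integral $o(1)$. We use (\ref{upper}) with $S=A(y)$. As $\int|A|^2d\mu$ is scale invariant, the integral of the right side of
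(\ref{upper}) tends to zero by (\ref{taylor}). Hence we may replace $w$ by $v_A$ in (\ref{density}) and (\ref{gauss}),
which gives
$$
\int g\,d\mu=\frac{\sqrt\pi}{64}\int|D^2v_A|^2\,d\mu+o(1),\qquad
\int G\,d\mu=\int\det D^2v_A\,d\mu+o(1).
$$
Here $D^2v_A$ is the restriction of the form $A(y)$ to the horizontal plane of Lemma \ref{approx}. In the original scale
this plane converges to the tangent plane at every Lebesgue point of $\nu$. By dominated convergence and Theorem \ref{reparam},
the two integrals converge to $\frac{\sqrt\pi}{64}\int|A|^2d\mu$ and to $\int K\,d\mu=2\pi\chi(\Sigma)$. From (\ref{master}) we get
$$
\lim_{t\searrow0}\RR(t)=\frac1{512\pi}\int_\Sigma|A|^2\,d\mu-\frac{\beta}{4\sqrt\pi}\,\chi(\Sigma).
$$

Next we identify $\HH$. By (\ref{linear}) we have $\A\Lambda_k(y)\doteq\iint\phi(z)k(\zeta)\,T_zw(\zeta)\,d\zeta\,dz$.
The right side is a bounded linear functional of $w\in X$. As $\int k|z|^2=-\frac43$, it has the value
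$-\frac13\Delta v$ on a quadratic polynomial $v$. The rescaled surface has area $O(r^{-2})$, so that
(\ref{upper}) and the Cauchy-Schwarz inequality imply
$$
-3r\int\Lambda_k\,d\mu=r\int\Delta v_A\,d\mu+o(1).
$$
Letting $r\searrow0$ we see that $\HH$ is the total mean curvature of the original surface.

Finally, the constant term for the ball is $-\frac1{48}$ by the smooth case of (\ref{classical}). This determines
$\beta=\frac{7\sqrt\pi}{96}$. Inserting $\int|A|^2d\mu=4\W-4\pi\chi$ completes the proof.
\end{proof}

\subsection{The converse}

\begin{thm}\label{converse}
Let $\Omega\subset\R^3$ be admissible, for instance of class $C^{1,\alpha}$ with $\alpha>\frac12$.
Then the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] There are real numbers $b_0,b_1,b_2$ such that
$Z(t)=b_0t^{-3/2}+b_1t^{-1}+b_2t^{-1/2}+O(1)$ as $t\searrow0$.
\item[{\rm(b)}] $\limsup_{t\searrow0}\RR(t)<\infty$.
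\item[{\rm(c)}] $\partial\Omega$ is the image of a $W^{2,2}$ conformal embedding.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{direct} shows that (c) implies (a). From (\ref{density}), (\ref{negligible}) and (\ref{upper}) with $S=0$ we have
$\int|g|\,d\mu\leq C(1+e(r))$. Thus (\ref{master}) yields $\RR(t)=O(t^{-a/2})$ for any admissible domain. Since $a<1$,
the numbers in (a) must be the coefficients in the definition of $\RR$. Hence (a) implies (b).

Now assume (b). Let $\eta(x)=e^{-|x|/\rho}$ with $\rho$ from Proposition \ref{garding}, and put
$$
\tilde g(y)=\int\frac{\eta(x-y)}{(\eta\ast\mu)(x)}\,g(x)\,d\mu(x).
$$
Then $\tilde g$ has the same integral as $g$. The function $z\mapsto Q(T_zw)$ is the convolution of $\phi$ with a bounded function,
so that we may use it in Definition \ref{graphical}(c). Together with (\ref{density}) and Proposition \ref{garding} this gives
$$
\tilde g(y)\doteq\frac1{2\pi\rho^2}\int e^{-|z|/\rho}\,Q(T_zw)\,dz\geq c\,\|w\|_X^2.
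$$
We insert (\ref{lower}) and integrate over $y$, to obtain
$$
\int g\,d\mu\geq c\,e(r)-o(1)\big(1+e(r)\big).
$$
Recall that $\int G\,d\mu$ does not depend on $r$. By (\ref{master}) and (b) we infer
$$
e(r)\leq C+o(1)\,e^\ast(r).
$$
We apply this on all scales $2^{-i}r$, noting that $e^\ast(2^{-i}r)\leq2^{ai}e^\ast(r)$. The result is
$e^\ast(r)\leq C+o(1)\,e^\ast(r)$. As $e^\ast(r)$ is finite, it remains bounded for $r\searrow0$. Therefore
$\nu\circ f\in W^{1,2}$, and (c) follows from Theorem \ref{reparam}.
\end{proof}

Comparing constant terms and using $\W\geq4\pi$, we obtain the following consequence.

\begin{cor}
Let $\Omega$ be admissible with the same Dirichlet spectrum as a smooth bounded domain, whose heat trace
has the constant term $b_3$. Then $\Sigma=\partial\Omega$ is $W^{2,2}$ conformally embedded, and
$$
\W(\Sigma)=128\pi\,b_3+\frac{10\pi}3\,\chi(\Sigma).
$$
If $\Sigma$ is connected, then its genus is at most $(96b_3+2)/5$.
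\end{cor}

Theorem \ref{direct} needs no regularity beyond that of a $W^{2,2}$ conformal embedding. Theorem \ref{converse}, in contrast,
assumes admissibility. The restriction $q<4$ is used to absorb the cubic errors, and to separate the quadratic terms from the
coefficient of $t^{-1/2}$. We have not shown that it is necessary.

\end{document}
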